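# Computing linear relations of 1-periods from division points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sertöz, Ouaknine and Worrell proved that the $\overline{\mathbb Q}$-linear relations among finitely many 1-periods can be computed. We give a short proof of their theorem. By Wüstholz's analytic subgroup theorem, the relations are determined by the smallest algebraic subgroup of a product of generalised Jacobians whose Lie algebra contains a certain vector $u$. We characterise this subgroup by two conditions that can be confirmed in finite time: the non-vanishing of a determinant, and a condition on the Galois conjugates of one division point $\exp(u/3^n)$. A search therefore finds it. The proof uses no 1-motives and computes no cohomology bases, endomorphism rings or heights. The algorithm is unconditional, but it is not practical.

**Contents**

1. Introduction
2. The algorithm
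3. Computing with commutative algebraic groups
4. Periods as coordinates of a logarithm
5. Recognising the hull of a logarithm

## 1. Introduction

**(1.0.1)** Kontsevich and Zagier [KZ01, Problem 1] asked whether an algorithm can tell if two periods are equal. For integrals on curves, Sertöz, Ouaknine and Worrell [SOW25] proved more: all linear relations with algebraic coefficients among finitely many such integrals can be computed. We reprove their theorem in full, without using any of their intermediate results.

**(1.0.2)** Regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$. Let $C$ be a smooth projective curve over $\overline{\mathbb Q}$, possibly disconnected, and let $\omega$ be a rational differential on $C$. Let $\gamma$ be a smooth 1-chain that avoids the poles of $\omega$ and whose boundary consists of algebraic points. The number $\int_\gamma\omega$ is a *1-period*, and $(\gamma,\omega)_C$ is a *representation* of it.

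**(1.0.3)** We accept the same input as [SOW25]. Algebraic numbers are given exactly. Each component of $C$ is given by a plane model, on which $\omega$ is written as a function times $dx$.

Of the chain we need only the divisor $\partial\gamma$ and the ability to approximate $\int_\gamma\eta$ for rational differentials $\eta$ that are regular wherever $\omega$ is. To *approximate* always means to do so to any prescribed precision. One may instead specify the homology class of $\gamma$ by a semialgebraic chain avoiding the poles, such as the rectilinear chains of [SOW25]; see (4.0.4).

**(1.0.4) Main Theorem.** Let $\alpha_1,\dots,\alpha_k$ be 1-periods. From representations $(\gamma_i,\omega_i)_{C_i}$ of them, Algorithm (2.0.2) computes a basis of
$$\operatorname{rel}_{\overline{\mathbb Q}}(\alpha_1,\dots,\alpha_k)=\Big\{\beta\in\overline{\mathbb Q}^k:\ \sum_i\beta_i\alpha_i=0\Big\}.$$

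**(1.0.5) Corollary** ([SOW25]). Equality and transcendence of 1-periods are decidable, and the value of an algebraic 1-period can be computed exactly.

*Proof.* For equality, test whether $(1,-1)$ is a relation. For the rest, apply the theorem to $\alpha$ and $1=\int_0^1dx$. A non-zero relation $(\beta_1,\beta_2)$ exists exactly when $\alpha$ is algebraic, and then $\alpha=-\beta_2/\beta_1$. ∎

**(1.0.6) Outline of the method.** Generalised Jacobians allow us to write $\alpha_i=\theta_i(u)$. Here $u$ is a logarithm of an algebraic point on a commutative algebraic group $G$, and the $\theta_i$ are linear forms over $\overline{\mathbb Q}$. By Wüstholz's theorem, it is enough to find the *hull* of $u$, the smallest algebraic subgroup whose Lie algebra contains $u$.

It is not hard to list the subgroups $H$ whose Lie algebra contains $u$. The difficulty is to know when the smallest has appeared. If $H$ is too large, then $u$ is killed by a non-zero homomorphism from $H$ to $\mathbb G_a$, to $\mathbb G_m$ or to an abelian variety.

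A homomorphism to $\mathbb G_a$ also kills the period lattice of $H$, so a non-zero determinant rules it out. A homomorphism of either other kind kills all conjugates of $\exp(u/3^n)$ over an explicit number field, so it is ruled out once there are enough conjugates. The heart of the paper is Theorem (5.0.3), which also shows that the hull always passes both tests.

**(1.0.7) Example.** Take $G=\mathbb G_a\times\mathbb G_m^2$ and $u=(1,\log2,2\pi i)$. The vector $u$ and the period lattice span $\mathbb C^3$. The conjugates of $\exp(u/9)=(1/9,\,2^{1/9},\,e^{2\pi i/9})$ over $\mathbb Q(\mu_3)$ differ from it by the elements of $0\times\mu_9\times\mu_3$, and this group contains all the 3-torsion of $G$. These two facts certify that the hull is $G$. Hence $1$, $\log 2$ and $2\pi i$ are linearly independent over $\overline{\mathbb Q}$.

### 1.1. Connections to earlier work

**(1.1.1)** The only earlier proof of the Main Theorem that we know is that of [SOW25]. It starts from the description, due to Huber and Wüstholz [HW22], of the periods of a saturated 1-motive. To apply that description, it builds explicit de Rham and Betti realisations and computes the endomorphism ring of a Jacobian. It then finds relations among divisors using Néron–Tate heights, finds multiplicative relations among algebraic numbers, and carries out an effective saturation.

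None of these steps occurs here. The cost is efficiency: [SOW25] aims at practical computation, whereas our algorithm is an exhaustive search with no bound on its running time.

**(1.1.2)** We cite two deep results. One is the analytic subgroup theorem [Wü89], which also underlies [HW22] and [SOW25]. The other is Faltings's theorem on the Tate module of an abelian variety [Fa83]. Both are used in their qualitative form. In particular, we need no lower bounds for linear forms in logarithms, such as those of [HK91, Ga05]. The only algorithms we import are those of elementary computer algebra and Tarski's decision procedure.

**(1.1.3)** Several ideas are borrowed.

- Passing from integrals to generalised Jacobians is the classical way to apply Wüstholz's theorem; see [HW22].
- Our use of division points follows the Kummer theory of Bashmakov [Ba72] and Ribet [Ri79], which Jossen [Jo14] extended to 1-motives.
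- Lemma (5.1.2) is the familiar level-3 argument for fields of definition; see Silverberg [Si92].
- Lemma (5.1.4) is a case of the Tate conjecture for 1-motives, due to Jannsen [Ja95]. We include a proof.
- Poonen, Testa and van Luijk [PTvL15] use Galois actions at finite level, together with the Tate conjecture, to know when a search may stop. Compare also Lombardo's day-and-night computation of endomorphism rings [Lo19], which makes [SOW25] unconditional.

Our contribution is the criterion (5.0.3) and its use as a stopping rule for periods.

## 2. The algorithm

**(2.0.1) Notation.** All algebraic groups and algebraic subgroups are connected, commutative and defined over $\overline{\mathbb Q}$. The Lie algebras of $G$ and $H$ are $\mathfrak g$ and $\mathfrak h$. We write $\Lambda_G$ for the kernel of $\exp\colon\mathfrak g_{\mathbb C}\to G(\mathbb C)$, and $G[m]$ for the group of $m$-torsion points.

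The *hull* of $u\in\mathfrak g_{\mathbb C}$ is the smallest algebraic subgroup $H\subset G$ with $u\in\mathfrak h_{\mathbb C}$. It exists because the Lie algebra of an intersection is the intersection of the Lie algebras.

If $H$ is defined over a number field $K$ and $Q\in H(\overline{\mathbb Q})$, we put
$$\Delta_K(Q)=\big\langle\,\sigma Q-Q:\ \sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)\,\big\rangle\subset H(\overline{\mathbb Q}).$$

**(2.0.2) Algorithm.** The steps below refer forward to the statements that justify them.

**Input.** Representations of 1-periods $\alpha_1,\dots,\alpha_k$.

**Output.** A basis of $\operatorname{rel}_{\overline{\mathbb Q}}(\alpha_1,\dots,\alpha_k)$.

**(2.0.3)** Compute (4.0.3) an algebraic group $G$, a point $P\in G(\overline{\mathbb Q})$, forms $\theta_1,\dots,\theta_k\in\mathfrak g^\vee$, and a procedure approximating a vector $u\in\mathfrak g_{\mathbb C}$, such that $\exp u=P$ and $\theta_i(u)=\alpha_i$.

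**(2.0.4)** Compute (3.2.1) a norm on $\mathfrak g_{\mathbb C}$ and a rational $\varepsilon>0$ such that every non-zero element of $\Lambda_G$ has norm at least $\varepsilon$.

**(2.0.5)** Enumerate (3.1.3) the algebraic subgroups $H\subset G$ containing $P$. For each of them, compute (3.2.1) a neighbourhood $B_H$ of zero and a logarithm $\log_H\colon B_H\to\mathfrak h_{\mathbb C}$. Compute also the number field $K$ generated by $\mu_3$, the coefficients in the representation of $H$, and the coordinates of $P$ and of the points of $H[3]$.

**(2.0.6)** Enumerate the tuples $(H,n,Q,R_1,\dots,R_s)$ in which $n,s\ge0$, the point $Q\in B_H$ is algebraic, and the $R_j\in B_H$ are torsion points. Run the following tests on all tuples in parallel, and stop when one tuple has passed all three.

- **(T1)** $3^nQ=P$ and $|3^n\log_HQ-u|<\varepsilon$.
- **(T2)** The vectors $\log_HQ,\log_HR_1,\dots,\log_HR_s$ span $\mathfrak h_{\mathbb C}$ over $\mathbb C$.
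- **(T3)** $H[3]\subset\Delta_K(Q)$.

**(2.0.7)** For the subgroup $H$ of that tuple, output a basis of the kernel of
$$\overline{\mathbb Q}^k\to\mathfrak h^\vee,\qquad\beta\mapsto\sum_i\beta_i\,\theta_i|_{\mathfrak h}.$$

**(2.0.8) Proof of the Main Theorem.** *A test that holds is confirmed in finite time.* The equation in (T1) is an equality of algebraic points. The rest of (T1) is a strict inequality, and (T2) says that some minor is non-zero, so sufficiently good approximations confirm both. Once $3^nQ=P$ is known, (T3) is a finite computation: list the conjugates of $Q$ over $K$ and work in the finite group $H[3^n]$.

*The output is correct.* Suppose a tuple passes. Both $3^n\log_HQ$ and $u$ have exponential $P$, so their difference lies in $\Lambda_G$. Its norm is less than $\varepsilon$, so it is zero. Thus $u\in\mathfrak h_{\mathbb C}$ and $Q=\exp(u/3^n)$.

Each $\log_HR_j$ lies in $\mathbb Q\Lambda_H$. Hence (T2) implies condition $(\mathrm A)$ of Theorem (5.0.3), while (T3) is condition $(\mathrm B_n)$. By that theorem, $H$ is the hull of $u$. By (4.0.5), the number $\sum\beta_i\alpha_i=(\sum\beta_i\theta_i)(u)$ is zero exactly when $\sum\beta_i\theta_i$ vanishes on $\mathfrak h$.

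*The search stops.* Let $H$ be the hull of $u$ and let $\lambda_1,\dots,\lambda_s$ generate $\Lambda_H$. Put $Q=\exp(u/3^n)$ and $R_j=\exp(\lambda_j/3^n)$. These are division points of $P$ and of $0$, so they are algebraic. For large $n$ they lie in $B_H$ and have logarithms $u/3^n$ and $\lambda_j/3^n$, so (T1) holds. By Theorem (5.0.3), (T2) and (T3) also hold for large $n$. ∎

**(2.0.9) Remark.** Curves enter only in step (2.0.3). The remaining steps compute the hull of any logarithm of an algebraic point on any commutative algebraic group.

## 3. Computing with commutative algebraic groups

**(3.0.1)** This section fixes how algebraic groups are given to the algorithm and provides the one numerical subroutine that we need.

### 3.1. Representing groups

**(3.1.1)** We recall some standard facts. For $m\ge1$, multiplication by $m$ on $G$ has finite kernel and induces an isomorphism $G/G[m]\simeq G$. So division points of algebraic points are algebraic, and a homomorphism that kills $G[m]$ is $m$ times a homomorphism.

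The exponential map is the universal cover of $G(\mathbb C)$. Thus $\Lambda_G$ is discrete and equals $\mathrm H_1(G(\mathbb C),\mathbb Z)$. We identify $\mathfrak g^\vee$ with the space of invariant 1-forms, all of which are closed. Let $\Theta$ be the invariant $\mathfrak g$-valued 1-form that is the identity at zero. Lifting paths to $\mathfrak g_{\mathbb C}$ shows that, for a 1-chain $\delta$ with boundary $\sum n_x[x]$,
$$\exp\int_\delta\Theta=\sum n_x\,x.\tag{1}$$

**(3.1.2)** A variety is *represented* as a locally closed subset of projective space, by equations and inequations over $\overline{\mathbb Q}$. A morphism is represented by finitely many tuples of homogeneous polynomials whose domains cover the source. An algebraic group is represented by its underlying variety, its zero and its subtraction map. Algebraic groups are quasi-projective [Mi17], so each has a representation.

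**(3.1.3)** Gröbner basis methods [GP08] decide whether given data define a smooth irreducible variety or a morphism, and whether two morphisms agree. They compute finite fibres, tangent spaces and smooth models of plane curves, and they allow exact calculation with rational functions and differentials.

By listing all finite data and discarding those that fail the relevant checks, we can therefore enumerate:

- the representations of algebraic groups;
- the algebraic subgroups of a given algebraic group;
- the morphisms between two given varieties.

The form $\Theta$ is computed by differentiating $y\mapsto y-x$ at $y=x$. We also use Tarski's theorem [Ta51] that first-order sentences about $\mathbb R$ with real algebraic parameters are decidable.

### 3.2. The logarithm near zero

**(3.2.1) Lemma.** From a representation of $G$ one can compute:

1. an open semialgebraic neighbourhood $B_G$ of zero in $G(\mathbb C)$;
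2. a procedure that approximates, at algebraic points, a holomorphic map $\log_G\colon B_G\to\mathfrak g_{\mathbb C}$ with $\log_G0=0$ and $\exp\circ\log_G=\mathrm{id}$;
3. a basis of $\mathfrak g$ and a rational $\varepsilon>0$ such that, in the Euclidean norm of this basis, every non-zero element of $\Lambda_G$ has norm at least $\varepsilon$.

Moreover, $\log_G(\exp w)=w$ for all $w$ close enough to zero.

*Proof.* We may assume $d=\dim G>0$. Choose affine coordinates on the ambient space, centred at the zero of $G$, such that the first $d$ of them, $t=(t_1,\dots,t_d)$, are local coordinates on $G$. Use $dt$ to identify $\mathfrak g$ with $\overline{\mathbb Q}^d$. On a Zariski neighbourhood $U$ of zero we can write $\Theta=J\,dt$, where $J$ is an invertible matrix of regular functions and $J(0)=I$.

For rational $\rho,r>0$ put
$$B=\{x\in U(\mathbb C):|x|<\rho,\ |t(x)|<r\},\qquad D=\{z\in\mathbb C^d:|z|<r\}.$$
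We require that $t\colon B\to D$ be bijective and that $\|J-I\|\le\frac12$ on $B$, in the operator norm. By the inverse function theorem, this holds if $\rho$ is small and $r$ is small in terms of $\rho$. The requirement is a first-order sentence, so we can find such a pair by search. Set $B_G=B$.

Let $s\colon D\to B$ be the holomorphic inverse of $t$, and define
$$\ell(z)=\int_0^1J(s(\tau z))\,z\,d\tau,\qquad\log_G=\ell\circ t.$$
Thus $\ell(z)$ is the integral of $\Theta$ along a path from $0$ to $s(z)$, and $\exp\ell(z)=s(z)$ by (1). Since $\Theta$ is closed, the derivative of $\ell$ is $J\circ s$.

Let $z\in D$ be algebraic and non-zero. The integrand is holomorphic and bounded by $3r/2$ on the disc $|\tau|<r/|z|$. Cauchy's estimate therefore gives an explicit bound for its derivative on $[0,1]$. For rational $\tau\in[0,1]$ we can compute $s(\tau z)$ exactly, as the only point in $B$ of a finite fibre of $t|_U$. So Riemann sums approximate $\ell(z)$ with a known error. This proves (2).

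The map $z\mapsto z-\ell(z)$ is $\frac12$-Lipschitz on $D$ and fixes $0$. If $|w|<r/2$, then $z\mapsto w+z-\ell(z)$ is a contraction of the closed ball of radius $2|w|$, so $w=\ell(z)$ for some $z\in D$. If also $w\in\Lambda_G$, then $s(z)=\exp w=0$, whence $z=0$ and $w=0$. So $\varepsilon=r/2$ satisfies (3).

Finally, near zero the map $w\mapsto\log_G(\exp w)-w$ is continuous with values in the discrete group $\Lambda_G$, and it vanishes at zero. This gives the last assertion. ∎

## 4. Periods as coordinates of a logarithm

**(4.0.1)** We now justify the first and last steps of the algorithm. We never construct a generalised Jacobian. Its existence is enough to make a search stop.

**(4.0.2) Theorem** (Rosenlicht; see [Se88, Ch. V, nos. 9–10]). Let $\omega$ be a rational differential on an irreducible smooth projective curve $C/\overline{\mathbb Q}$, and let $X$ be the complement of its poles. Then there are an algebraic group $G$, a morphism $f\colon X\to G$ and a form $\theta\in\mathfrak g^\vee$ with $f^*\theta=\omega$. One may take for $G$ the generalised Jacobian whose modulus is the polar divisor of $\omega$.

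**(4.0.3) Proposition.** From representations of $\alpha_1,\dots,\alpha_k$ one can compute an algebraic group $G$, a point $P\in G(\overline{\mathbb Q})$, forms $\theta_i\in\mathfrak g^\vee$, and a procedure approximating a vector $u\in\mathfrak g_{\mathbb C}$, such that $\exp u=P$ and $\theta_i(u)=\alpha_i$ for all $i$.

*Proof.* First take a single representation $(\gamma,\omega)_C$ with $C$ irreducible. Enumerate the triples $(G,f\colon X\to G,\theta)$ until one satisfies $f^*\theta=\omega$. By (4.0.2), this happens. Write $\partial\gamma=\sum n_p[p]$ and put
$$u=\int_\gamma f^*\Theta,\qquad P=\sum n_p\,f(p).$$
Then $\theta(u)=\int_\gamma\omega$, and $\exp u=P$ by (1). The coordinates of $u$ are integrals over $\gamma$ of known rational differentials that are regular on $X$, so we can approximate them.

In general, do this for every component of every $C_i$. Let $G$ be the product of the resulting groups, and let $u$ and $P$ be the tuples of the resulting vectors and points. Let $\theta_i$ be the sum of the forms belonging to the components of $C_i$, pulled back to $G$. ∎

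**(4.0.4) Remark.** Suppose that $\gamma$ is instead given as a combination of semialgebraic paths defined over the real algebraic numbers. Then Lemma (3.2.1) already approximates $u$. Let $\delta\colon[0,1]\to G(\mathbb C)$ be the image under $f$ of one such path. For large $m$ we have $\delta(\tau)-\delta(j/m)\in B_G$ whenever $0\le j<m$ and $j/m\le\tau\le(j+1)/m$. Tarski's procedure finds such an $m$, and then
$$\int_\delta\Theta=\sum_{j=0}^{m-1}\log_G\Big(\delta\big(\tfrac{j+1}m\big)-\delta\big(\tfrac jm\big)\Big).$$

**(4.0.5) Theorem** (Wüstholz [Wü89]; for this form see [HW22, Theorem 6.2]). Let $u\in\mathfrak g_{\mathbb C}$ satisfy $\exp u\in G(\overline{\mathbb Q})$, and let $H$ be the hull of $u$. Then a form $\theta\in\mathfrak g^\vee$ vanishes at $u$ if and only if it vanishes on $\mathfrak h$.

## 5. Recognising the hull of a logarithm

**(5.0.1)** This section proves the criterion that stops the search. It involves no algorithms and no transcendence theory.

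**(5.0.2)** Let $H$ be an algebraic group and let $u\in\mathfrak h_{\mathbb C}$ be such that $P=\exp u$ is algebraic. Fix a model of $H$ over a number field $K\supset\mu_3$ such that $P$ and all points of $H[3]$ are $K$-rational. Put $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/K)$ and $Q_n=\exp(u/3^n)$.

**(5.0.3) Theorem.** Consider the following conditions.

- $(\mathrm A)$ The vector $u$ and the group $\Lambda_H$ together span $\mathfrak h_{\mathbb C}$ over $\mathbb C$.
- $(\mathrm B_n)$ $H[3]\subset\Delta_K(Q_n)$.

If $(\mathrm A)$ holds and $(\mathrm B_n)$ holds for some $n$, then $H$ is the hull of $u$. Conversely, if $H$ is the hull of $u$, then $(\mathrm A)$ holds and $(\mathrm B_n)$ holds for all large $n$.

### 5.1. Homomorphisms and the Galois action

**(5.1.1)** By Chevalley's structure theorem [Mi17], $H$ is an extension over $K$ of an abelian variety $A$ by $\mathbb G_a^r\times T$, where $T$ is a torus. The latter group is divisible and $\mathbb G_a$ has no torsion, so
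$$0\to T[m]\to H[m]\to A[m]\to0\tag{2}$$
is exact for every $m$. Put
$$S=A\times\mathbb G_m,\qquad M=\operatorname{Hom}_{\overline{\mathbb Q}}(H,S).$$
The group $M$ embeds in $\operatorname{End}(A)\oplus\operatorname{Hom}(T,\mathbb G_m)$, so it is free of finite rank.

**(5.1.2) Lemma.** Every $f\in M$ commutes with $\Gamma$.

*Proof.* The group $\Gamma$ acts on $M$ by $f^\sigma=\sigma f\sigma^{-1}$. It acts through a finite quotient, because a basis of $M$ is defined over some number field.

By hypothesis and (2), $\Gamma$ fixes $H[3]$ and $S[3]$ pointwise. Hence $f^\sigma-f$ kills $H[3]$, and so lies in $3M$. By Minkowski's lemma, an integer matrix of finite order that is congruent to the identity modulo 3 is the identity. Thus $f^\sigma=f$. ∎

**(5.1.3)** Write $\mathrm T_3H=\varprojlim H[3^n]$, $\mathrm V_3H=\mathrm T_3H\otimes\mathbb Q$ and $\mathbb Z_3(1)=\mathrm T_3\mathbb G_m$. We have $\mathrm T_3H/3^n\mathrm T_3H=H[3^n]$. We use the following theorems, valid for any abelian variety $A$ over $K$.

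1. (Mordell–Weil.) The group $A(K)$ is finitely generated.
2. (Barsotti–Weil; see [Oo66, §18].) The group $\operatorname{Ext}_K(A,\mathbb G_m)$ of commutative extensions is isomorphic to $A^\vee(K)$.
3. (Faltings [Fa83, Sätze 3 and 4].) The $\Gamma$-module $\mathrm V_3A$ is semisimple, and $\operatorname{End}_K(A)\otimes\mathbb Z_3=\operatorname{End}_\Gamma(\mathrm T_3A)$.
4. (Weil.) At a prime of good reduction whose norm $q$ is prime to 3, the eigenvalues of Frobenius on $\mathrm V_3A$ have absolute value $q^{1/2}$.

Frobenius acts on $\mathbb Z_3(1)$ by $q$. So Weil's theorem shows that there is no non-zero $\Gamma$-equivariant linear map between $\mathrm T_3A$ and $\mathbb Z_3(1)$, in either direction.

**(5.1.4) Lemma.** Suppose that $T$ is split over $K$. Then every $\Gamma$-equivariant linear map $\mathrm T_3H\to\mathrm T_3S$ is induced by an element of $M\otimes\mathbb Z_3$.

*Proof.* Dividing $H$ by $\mathbb G_a^r$ changes neither $\mathrm T_3H$ nor $M$, so assume $r=0$. We treat the two factors of $S$ separately. An equivariant map $\mathrm T_3H\to\mathrm T_3A$ kills $\mathrm T_3T$, which is a sum of copies of $\mathbb Z_3(1)$. It therefore factors through $\mathrm T_3A$, and Faltings's theorem applies.

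Now let $\phi\colon\mathrm T_3H\to\mathbb Z_3(1)$ be equivariant, and put $\Xi=\operatorname{Hom}(T,\mathbb G_m)$. The restriction of $\phi$ to $\mathrm T_3T$ is an element $\chi\in\Xi\otimes\mathbb Z_3$. Pushing out $H$ along characters gives a homomorphism
$$e\colon\Xi\to\operatorname{Ext}_K(A,\mathbb G_m),$$
whose kernel consists of the characters that extend to $H$.

Choose $\chi_n\in\Xi$ congruent to $\chi$ modulo $3^n$. The class $e(\chi_n)$ is that of
$$E=(H\times\mathbb G_m)\big/\{(x,\chi_n(x)^{-1}):x\in T\}.$$
The reduction $\phi_n\colon H[3^n]\to\mu_{3^n}$ of $\phi$ agrees with $\chi_n$ on $T[3^n]$. Hence the equivariant homomorphism $H[3^n]\to E$ given by $x\mapsto(x,\phi_n(x)^{-1})$ kills $T[3^n]$. By (2), its image is a $\Gamma$-stable finite group $Z$ that maps isomorphically onto $A[3^n]$.

The quotient $E/Z$ is thus an extension over $K$ of $A/A[3^n]\simeq A$ by $\mathbb G_m$. Its pullback under multiplication by $3^n$ on $A$ is $E$. Therefore $e(\chi_n)$ is divisible by $3^n$.

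It follows that $(e\otimes1)(\chi)$ is divisible by every power of 3 in $\operatorname{Ext}_K(A,\mathbb G_m)\otimes\mathbb Z_3$. This module is finitely generated, by the Barsotti–Weil and Mordell–Weil theorems, so $(e\otimes1)(\chi)=0$. Since $\mathbb Z_3$ is flat, $\chi\in\ker(e)\otimes\mathbb Z_3$.

So $\chi$ extends to an element of $\operatorname{Hom}_K(H,\mathbb G_m)\otimes\mathbb Z_3$. The difference between this element and $\phi$ factors through an equivariant map $\mathrm T_3A\to\mathbb Z_3(1)$, which is zero. ∎

### 5.2. The conditions are sufficient

**(5.2.1) Proposition.** If $(\mathrm A)$ and some $(\mathrm B_n)$ hold, then $H$ is the hull of $u$.

*Proof.* Suppose that the hull $H_0$ is smaller than $H$. If $H/H_0$ is affine, it has a quotient $\mathbb G_a$ or $\mathbb G_m$. Otherwise it has a non-zero abelian quotient. That is also a quotient of $A$, so by Poincaré reducibility it admits a non-zero homomorphism to $A$. In every case there is a non-zero homomorphism $f$ from $H$ to $\mathbb G_a$ or to $S$ with $df(u)=0$.

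If the target is $\mathbb G_a$, then $df=f\circ\exp$ is a non-zero linear form that kills $u$ and $\Lambda_H$. This contradicts $(\mathrm A)$.

If the target is $S$, divide $f$ by a power of 3 so that $f\notin3M$. We still have $df(u)=0$, so $f(Q_n)=\exp(df(u)/3^n)=0$. By Lemma (5.1.2), $f$ kills every conjugate of $Q_n$ over $K$, and hence kills $\Delta_K(Q_n)$. By $(\mathrm B_n)$ it kills $H[3]$. Thus $f\in3M$, a contradiction. ∎

### 5.3. The conditions are necessary

**(5.3.1)** From now on $H$ is the hull of $u$. We use this only in the following way: *a homomorphism $f$ from $H$ to an algebraic group with $df(u)=0$ is zero.* Indeed, $u$ then lies in the Lie algebra of the identity component of $\ker f$.

**(5.3.2) Proposition.** Condition $(\mathrm A)$ holds.

*Proof.* Let $N$ be the kernel of the map $\mathfrak h^\vee\to\mathrm H^1_{\mathrm{dR}}(H/\overline{\mathbb Q})$. Grothendieck's comparison theorem [Gr66] says that integration identifies $\mathrm H^1_{\mathrm{dR}}(H/\overline{\mathbb Q})\otimes\mathbb C$ with $\operatorname{Hom}(\Lambda_H,\mathbb C)$. So the complex linear forms on $\mathfrak h_{\mathbb C}$ that kill $\Lambda_H$ are exactly the elements of $N\otimes\mathbb C$.

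Each $\theta\in N$ is the differential of a regular function $f$ on $H$ over $\overline{\mathbb Q}$, and we may take $f(0)=0$. Then $f(\exp w)=\theta(w)$ for all $w$. Hence $f$ is a homomorphism to $\mathbb G_a$, and $\theta(u)=f(P)$ is algebraic.

Evaluation at $u$ is therefore a $\overline{\mathbb Q}$-linear map $N\to\overline{\mathbb Q}$. It is injective by (5.3.1), and it stays injective after tensoring with $\mathbb C$. So no non-zero complex linear form kills both $\Lambda_H$ and $u$. ∎

**(5.3.3) Lemma.** The abelian group $L=\{w\in\operatorname{Lie}(S)_{\mathbb C}:\exp w\in S(K)\}$ is free.

*Proof.* Let $L_0\subset L$ be the preimage of $A(K)\times\mathcal O_K^\times$. It is finitely generated, by the theorems of Mordell–Weil and Dirichlet and because $\Lambda_S$ is finitely generated. It is torsion-free, hence free. The quotient $L/L_0\simeq K^\times/\mathcal O_K^\times$ embeds in the group of fractional ideals, so it is free too. ∎

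**(5.3.4) Proposition.** Condition $(\mathrm B_n)$ holds for all large $n$.

*Proof.* Enlarging $K$ can only shrink $\Delta_K(Q_n)$, so we may assume that $T$ is split. For $\sigma\in\Gamma$ put
$$c(\sigma)=(\sigma Q_n-Q_n)_{n}\in\mathrm T_3H.$$
Let $W\subset\mathrm T_3H$ be the $\mathbb Z_3$-span of these elements. It is $\Gamma$-stable, since $\tau c(\sigma)=c(\tau\sigma)-c(\tau)$, and its image in $H[3^n]$ is $\Delta_K(Q_n)$.

It suffices to show that $W$ spans $\mathrm V_3H$. For then $W\supset3^m\mathrm T_3H$ for some $m$, and for all $n>m$ we get
$$\Delta_K(Q_n)\supset3^mH[3^n]\supset H[3].$$

Suppose that $W$ does not span, and choose a simple quotient of the $\Gamma$-module $\mathrm V_3H/\mathbb Q_3W$. By (2), it is $\mathbb Q_3(1)$ or a composition factor of $\mathrm V_3A$. Since $\mathrm V_3A$ is semisimple, it embeds in $\mathrm V_3S$. Clearing denominators, we obtain a non-zero equivariant map $\mathrm T_3H\to\mathrm T_3S$ that kills $W$. By Lemma (5.1.4), it is induced by a non-zero element $F\in M\otimes\mathbb Z_3$.

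Each $f\in M$ sends $P$ into $S(K)$, by Lemma (5.1.2). So we have a homomorphism
$$\mathrm{ev}\colon M\to L,\qquad f\mapsto df(u).$$
It is injective by (5.3.1). By flatness, so is $\mathrm{ev}\otimes1\colon M\otimes\mathbb Z_3\to L\otimes\mathbb Z_3$.

Choose $f_n\in M$ congruent to $F$ modulo $3^n$. Then $f_n$ and $F$ induce the same map on $H[3^n]$, so $f_n$ kills $\Delta_K(Q_n)$. For every $\sigma\in\Gamma$ we get
$$\sigma f_n(Q_n)-f_n(Q_n)=f_n(\sigma Q_n-Q_n)=0.$$
Thus the point $f_n(Q_n)=\exp(df_n(u)/3^n)$ is $K$-rational. This says precisely that $\mathrm{ev}(f_n)\in3^nL$.

Hence $(\mathrm{ev}\otimes1)(F)$ is divisible by every power of 3. By Lemma (5.3.3), $L\otimes\mathbb Z_3$ is a free $\mathbb Z_3$-module, so $(\mathrm{ev}\otimes1)(F)=0$. Injectivity gives $F=0$, a contradiction. ∎

**(5.3.5)** Propositions (5.2.1), (5.3.2) and (5.3.4) prove Theorem (5.0.3), and with it the Main Theorem.

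**(5.3.6) Remark.** Kummer theory usually restricts $c$ to the subgroup of $\Gamma$ that fixes the torsion points. On a non-split semi-abelian variety that restriction can have unexpectedly small image, as the deficient points of Jacquinot and Ribet [JR87] show. We use the span of $c$ on all of $\Gamma$. For this reason neither deficient points nor torsion points need separate treatment.
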